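\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
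\newcommand{\sH}{\mathsf{H}}
\newcommand{\bL}{\bar L}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sdim}{sdim}

\begin{document}

\title[Minimal representations of $OSp(p,q|2n)$]{Classification and superunitarity of the minimal representations of the orthosymplectic Lie supergroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the simple Harish-Chandra supermodules of $\osp(p,q|2n)$ whose annihilator is the Joseph ideal, for all $p,q\geq2$ with $p+q\geq5$ and all $n$. Their number does not depend on $n$, and each of them integrates to a superunitary representation in the sense of de Goursac and Michel. We determine all ideals containing the Joseph ideal and deduce that it is the annihilator of the Schr\"odinger model of Barbier and Frahm in every superdimension. For $p,q\geq3$ and $p+q$ even, we characterise their module intrinsically and obtain its decomposition and composition series with no excluded parameters.
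\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Minimal representations}

A complex simple Lie algebra has a smallest non-zero nilpotent coadjoint orbit, and the orbit method predicts that only a few irreducible representations of a real form are attached to it. In algebraic terms these are the simple $(\fg,\fk)$-modules whose annihilator is the Joseph ideal \cite{Jo,GS}. For $\fso(p,q)$ they are completely understood. If $p,q\geq4$, there is exactly one for $p+q$ even and none for $p+q$ odd \cite{Vo,BZ,Ta}. It is unitary, and it has a Schr\"odinger model on the light cone in $\mR^{p-1,q-1}$ \cite{KO,HKM}.

\subsection*{Minimal representations of Lie supergroups}

Write $D=p+q-2n$. For $p+q\geq5$ and $D\notin\{1,2\}$, Coulembier, Somberg and Sou\v{c}ek \cite{CSS} extended the Joseph ideal of $\fso(p+q)$ to $\osp(p+q|2n)$. Barbier and Frahm \cite{BF} constructed a representation $\pi_C$ of $\osp(p,q|2n)$ on the functions on a super light cone $C$. They studied the submodule $W$ generated by a Bessel superfunction of order $\nu/2$, where $\nu=\min(p-2n-3,q-3)$, and proved the following.
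\begin{itemize}
\item If $p+q$ is even and $\nu\notin-2\mN$, then $W$ has an explicit decomposition and integrates to a Fr\'echet representation of $OSp(p,q|2n)$. The condition on $\nu$ excludes, for instance, every odd $p\leq2n+3$.
\item If moreover $p,q\neq3$ and $D\geq6$, then $W$ has a non-degenerate invariant superhermitian form.
\item If $D>2$, then the annihilator of $\pi_C$ is the Joseph ideal.
\end{itemize}
They left the annihilator open for $D\leq2$ and asked for an intrinsic description of $W$. They also suggested that the representation is not superunitary, even in the broad sense of de Goursac and Michel \cite{dGM}. This expectation is repeated by Barbier and Claerebout in \cite{BC2}.

The aim of this paper is to obtain the full classical picture in every superdimension. We assume only that $p,q\geq2$ and $p+q\geq5$.

We first define the Joseph ideal $J$ by relations which make sense for all $D$. We show that $J$ is maximal unless $D\in\{4,2,0,\dots\}$, in which case exactly one proper ideal lies strictly above it. In all cases $J$ is the annihilator of $\pi_C$ (Theorem~\ref{thm ideal}).

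We then classify the simple $(\fg,\fk)$-modules with annihilator $J$, which we call minimal modules (Theorem~\ref{thm class}). For $p\leq q$, their number up to parity is as follows, whatever the value of $n$.
\begin{center}
\begin{tabular}{l|c}
$(p,q)=(2,3)$ & 4\\
$p=2$ and $q\geq4$, or $(p,q)=(3,3)$ & 2\\
$p=3$ and $q\geq4$ & 1\\
$p\geq4$ and $p+q$ even & 1\\
$p\geq4$ and $p+q$ odd & 0
\end{tabular}
\end{center}

Contrary to the expectation mentioned above, every minimal module integrates to a superunitary representation of a covering supergroup. Whenever $p+q$ is even, this yields an irreducible superunitary representation of $OSp(p,q|2n)$ itself with annihilator $J$ (Theorem~\ref{thm unitary}).

Finally, let $p,q\geq3$ and $p+q$ even. This range contains all cases with $p+q$ even that are excluded in \cite{BF}. We show that $W$ is exactly the space of tempered $\fk$-finite functions on $C$, and that it always integrates. It is simple and superunitary unless $p$ and $q$ are even and $D\leq4$. In that case it has length two, and its socle is the minimal module (Theorem~\ref{thm W}).

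\subsection*{Relation to other work}

For $q=2$, a Fock model with an invariant form was constructed in \cite{BCD}. Superunitarity of a minimal representation was established for $D(2,1;\alpha)$ in \cite{BC1}. For $n=0$ our classification is contained in the work of Tamori \cite{Ta}.

Several of our tools are adapted from the classical case. These are the description of the Joseph ideal through $SL(2)$-invariants and quadratic relations \cite{LS,Ea}, localisation at a highest root vector \cite{Jo}, and the model on homogeneous harmonic functions \cite{BZ,KO}. The same holds for the principle that a simple module is determined by one multiplicity space, which goes back to Harish-Chandra (see \cite{LM}) and is applied to minimal representations in \cite{GS,Ta}. Our Hilbert superspace is the midpoint of the interpolation scale between a Hilbert globalisation and its dual. The self-duality of such a midpoint is a standard device; see \cite{BK,BGKKS} for norms on Harish-Chandra modules and their duals.

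\subsection*{Structure of the paper}

Section~\ref{sec prelim} fixes notation and draws some first consequences from the relations defining $J$. The ideal is studied in Section~\ref{sec ideal}. Section~\ref{sec class} contains the classification, and Section~\ref{sec unitary} the superunitary representations. In Section~\ref{sec W} we treat the Schr\"odinger model by reducing $\fk$-finiteness to a Helmholtz equation. Section~\ref{sec open} lists what remains open.

\section{Preliminaries and notations}\label{sec prelim}

Throughout, $\mN=\{0,1,2,\dots\}$, $p,q\geq2$, $n\geq0$ and
\[
m=p+q\geq5,\qquad D=m-2n,\qquad D_+=p-2n,\qquad r=2-\tfrac D2 .
\]
Modules and ideals are complex and $\mZ_2$-graded. We write multilinear formulas as if all vectors were even. The signs for odd vectors are supplied by the Koszul rule, and identities remain valid by the even rules principle \cite{DM}.

\subsection{The orthosymplectic Lie superalgebra}

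Let $V$ be the complexification of $\mR^{p,q|2n}$, with its supersymmetric form $(\cdot,\cdot)$. It is the orthogonal sum of $V_+=\mC^{p|2n}$ and $V_-=\mC^q$. For a non-degenerate subspace $Y\subset V$ we write $\sum_Ye_i\otimes e^i$ for the tensor inverse to the form, so that $\sum_Y(e_i,e^i)=\sdim Y$. Let $\cP(Y)=S(Y)$, and let $\partial_u$ be the derivation with $\partial_uv=(u,v)$. The operators
\[
L_{uv}=u\partial_v-v\partial_u\qquad(u,v\in Y)
\]
span $\osp(Y)\cong\Lambda^2Y$. They commute with
\[
R^2=\sum\nolimits_Ye_ie^i,\qquad \mE=\sum\nolimits_Ye_i\partial_{e^i},\qquad \Delta=\sum\nolimits_Y\partial_{e_i}\partial_{e^i},
\]
and $[X,L_{uv}]=L_{Xu,v}+L_{u,Xv}$. The Casimir element is $\Omega_Y=\frac12\sum L_{e_ie_j}L_{e^je^i}$. We set
\[
\fg=\osp(V),\qquad \fk_\pm=\osp(V_\pm),\qquad \fk=\fso(p)\oplus\fso(q)\oplus\mathfrak u(n),
\]
and we denote the real form $\osp(p,q|2n)$ by $\fg_\mR$.

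\subsection{Two quadratic relations}

Put $X\circ Y=\frac12(XY+YX)$ and consider the following elements of $U(\fg)$:
\begin{align*}
\sP(u,v,w,z)&=L_{uv}\circ L_{wz}+L_{vw}\circ L_{uz}+L_{wu}\circ L_{vz},\\
\sQ(u,v)&=\sum\nolimits_VL_{ue_i}\circ L_{e^iv}-r\,(u,v).
\end{align*}
They define $\fg$-equivariant maps from $\Lambda^4V$ and $S^2V$ to $U(\fg)$.

\begin{definition}
The \emph{Joseph ideal} $J$ is the two-sided ideal generated by the values of $\sP$ and $\sQ$. We write $A=U(\fg)/J$.
\end{definition}

As differential operators on $\cP(V)$ we have, after moving all derivatives to the right,
\begin{equation}\label{eq weyl}
\sP=0,\qquad \sQ(u,v)=\big(u\partial_v+v\partial_u+(u,v)\big)(\mE-r)-uv\Delta-R^2\partial_u\partial_v .
\end{equation}
Hence a harmonic function which is homogeneous of degree $r$ generates an $A$-module modulo $R^2$.

The difference of the traces of $\sQ$ over $V_+$ and $V_-$ is $2\Omega_{V_+}-2\Omega_{V_-}-r(D_+-q)$. Therefore
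\begin{equation}\label{eq casimirs}
\Omega_{V_+}+\big(\tfrac{D_+}2-1\big)^2=\Omega_{V_-}+\big(\tfrac q2-1\big)^2\qquad\text{in }A.
\end{equation}
For odd $\theta\in V$, the relation $\sP(\theta,\theta,\theta,\theta)=0$ reads $L_{\theta\theta}^2=0$. The $L_{\theta\theta}$ span $\fsp(2n)$, so $U(\fsp(2n))$ has finite-dimensional image in $A$. By the PBW theorem, a vector in an $A$-module is therefore $\fk$-finite if and only if it is $\fso(p)\oplus\fso(q)$-finite, and if and only if it is $\fk_+\oplus\fk_-$-finite.

\subsection{Extremal vectors}

A \emph{hyperbolic pair} consists of even isotropic vectors $c,c'$ with $(c,c')=1$. We put $H_c=L_{cc'}$. If $Y$ contains the pair, let $Y^c$ be its orthogonal complement in $Y$. The eigenspaces of $\ad H_c$ for the eigenvalues $-1,0,1$ give
\[
\osp(Y)=L_{c'Y^c}\oplus\big(\mC H_c\oplus\osp(Y^c)\big)\oplus L_{cY^c}.
\]
A vector $w$ with $L_{cY^c}w=0$ satisfies
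\begin{equation}\label{eq casimir value}
\Omega_Yw=\big(H_c(H_c+\sdim Y-2)+\Omega_{Y^c}\big)w .
\end{equation}
We call $w$ \emph{$Y$-extremal of weight $k$} if in addition $\osp(Y^c)w=0$ and $H_cw=kw$. In the $\osp(Y)$-module generated by such a $w\neq0$, the eigenvalues of $H_c$ lie in $k-\mN$ and the $k$-eigenspace is $\mC w$. This module therefore has a unique simple quotient. For $w$ even we denote it by $F_k(Y)$; it depends only on $k$.

\begin{lemma}\label{lem extremal}
Let $w$ be a vector in an $A$-module.
\begin{enumerate}
\item If $u,v\in V^c$ and $L_{cu}w=L_{cv}w=0$, then $(H_c+1)L_{uv}w=0$.
\item If $L_{cV^c}w=0$, then $(H_c+1)(H_c-r)w=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $[L_{cu},L_{vc'}]=L_{uv}+(u,v)H_c$. Using this to move the factors from $L_{cV^c}$ to the right, we find
\begin{align}
\sP(u,v,c,c')&=(H_c+1)L_{uv}+L_{uc'}L_{vc}+L_{vc'}L_{cu},\nonumber\\
\sQ(c',c)&=(H_c+1)(H_c-r)+\sum\nolimits_{V^c}L_{c'e_i}L_{e^ic}.\label{eq Qcc}
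\end{align}
Both statements follow.
\end{proof}

We fix hyperbolic pairs $a,a'\in V_+$ and $b,b'\in V_-$ with $a'=\bar a$ and $b'=-\bar b$. Then $\imath H_a\in\fso(p)$ and $\imath H_b\in\fso(q)$. We write $V''=V_+^a\oplus V_-^b$.

\subsection{The representation $\pi_C$}

Choose real even vectors $\varepsilon_\pm\in V_\pm$ with $(\varepsilon_\pm,\varepsilon_\pm)=\pm1$. Let $V'_\pm$ be their orthogonal complements in $V_\pm$, and $V'=V'_+\oplus V'_-$. The vectors $\varepsilon=\varepsilon_+-\varepsilon_-$ and $\varepsilon'=\frac12(\varepsilon_++\varepsilon_-)$ form a hyperbolic pair. We regard $V'_+$ as the span of the coordinates $z=(x,\theta)$ of $\mR^{p-1|2n}$, and $V'_-$ as the span of the coordinates $y$ of $\mR^{q-1}$. Whenever $\pi_C$ is discussed, $R^2$, $\mE$ and $\Delta$ refer to $V'$. Thus $R^2=z^2-|y|^2$, where $z^2=|x|^2+\theta^2$.

Let $\Gamma$ be the space of smooth superfunctions away from the origin, modulo $R^2$. These are the functions on the minimal orbit $C$. With the Bessel operators $\cB(u)=2(\mE-r)\partial_u-u\Delta$, the representation of \cite[Sections 3.5 and 4.3]{BF} on $\Gamma$ is given, for $u,v\in V'$, by
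\[
\pi_C(L_{uv})=L_{uv},\quad \pi_C(H_\varepsilon)=\mE-r,\quad \pi_C(L_{\varepsilon u})=-\imath u,\quad \pi_C(L_{\varepsilon'u})=\tfrac\imath2\cB(u).
\]
In particular $\pi_C(L_{\varepsilon_\pm u})=\frac\imath2(\cB(u)\mp u)$. On $C$ we have $|y|=|z|:=\sqrt{z^2}$. With $\widetilde K_\alpha(t)=(t/2)^{-\alpha}K_\alpha(t)$, the module studied in \cite{BF} is
\[
W=U(\fg)\,\widetilde K_{\nu/2}(|z|)\subset\Gamma,\qquad \nu=\min(D_+-3,\,q-3).
\]

\section{The Joseph ideal}\label{sec ideal}

In this section we prove the following theorem.

\begin{theorem}\label{thm ideal}\
\begin{enumerate}
\item If $r\notin\mN$, then $J$ is a maximal ideal. If $r\in\mN$, then the only ideal strictly between $J$ and $U(\fg)$ is the annihilator of the finite-dimensional module $F=F_r(V)$.
\item The ideal $J$ has infinite codimension. It is the annihilator of $\pi_C$, and of every finitely generated infinite-dimensional $A$-module.
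\item The ideal $J$ equals the Joseph-like ideal of \cite{CSS} used in \cite{BF}, whenever the latter is defined.
\end{enumerate}
\end{theorem}

\subsection{The associated graded algebra}

Write $\bar X\in S(\fg)$ for the symbol of $X\in\fg$. Let $I_0\subset S(\fg)$ be the ideal generated by the quadratic symbols of $\sP$ and $\sQ$, and let $B=S(\fg)/I_0$. Then $\gr A$ is a quotient of $B$.

The algebra $T=S(V\otimes\mC^2)$ has generators $u_1,u_2$ for $u\in V$. Let $(\rho)$ be the ideal generated by the three elements $\rho_{\alpha\beta}=\rho_{\beta\alpha}=\sum_V(e_i)_\alpha(e^i)_\beta$.

\begin{lemma}\label{lem invariants}
The map $\bL_{uv}\mapsto u_1v_2-u_2v_1$ induces an isomorphism $B\cong(T/(\rho))^{SL(2)}$.
\end{lemma}

\begin{proof}
For an ordinary vector space $V$, the two fundamental theorems for $SL(2)$ \cite{We} say that
\[
\Lambda^4V\otimes S^{j-2}(\Lambda^2V)\to S^j(\Lambda^2V)\to S^{2j}(V\otimes\mC^2)^{SL(2)}\to0
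\]
is exact. By Schur--Weyl duality this comes from an exact sequence of modules over the symmetric group, so it is also exact for super-vector spaces. Thus $T^{SL(2)}$ is the quotient of $S(\fg)$ by the symbols of $\sP$.

Since $SL(2)$ is reductive, the invariants in $(\rho)$ are spanned by complete contractions, with the symplectic form of $\mC^2$, of monomials containing a factor $\rho_{\alpha\beta}$. Contracting $\alpha$ with $\beta$ gives zero. Otherwise $\alpha$ and $\beta$ are contracted with the indices of two vectors $u$ and $v$, and we obtain the symbol of $\sQ(u,v)$ times an invariant.
\end{proof}

\begin{proposition}\label{prop graded}
Every non-zero $\fg$-stable ideal $I\subset B$ has finite codimension.
\end{proposition}

\begin{proof}
We first show that $\xi=\bL_{ab}$ is not a zero divisor in $B$. Modulo odd elements, the $\rho_{\alpha\beta}$ define the variety of pairs of vectors in $\mC^m$ with isotropic span, which has codimension three. It is irreducible, since every such pair lies in an isotropic plane and $SO(m,\mC)$ is transitive on these planes for $m\geq5$. The function $\xi$ does not vanish identically on it. Hence $\rho_{11},\rho_{12},\rho_{22},\xi$ reduce to a regular sequence in $T_0=S(V_{\bar0}\otimes\mC^2)$. The powers of the ideal generated by the odd elements form a finite filtration of $T$ whose quotients are free $T_0$-modules. So the sequence is regular on $T$, and the claim follows from Lemma~\ref{lem invariants}.

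Now let $h=H_a+H_b$ and consider the subalgebra
\[
\mathfrak r=\mC h\oplus L_{aV''}\oplus L_{bV''}\oplus\mC L_{ab}.
\]
The map $S(\mathfrak r)[\xi^{-1}]\to B[\xi^{-1}]$ is surjective. Indeed, modulo $S(\mathfrak r)$ the symbols of $\sQ(a,a)$, $\sQ(b,b)$ and $\sQ(a,b)$ are $-2\xi\bL_{ab'}$, $2\xi\bL_{ba'}$ and $\xi(\bar H_a-\bar H_b)$. So the image contains $\bL_{au}$ and $\bL_{bu}$ for all $u\in V$. It then contains all $\bL_{uv}$, because the symbol of $\sP$ gives $\xi\bL_{uv}=\bL_{au}\bL_{bv}-\bL_{bu}\bL_{av}$.

The preimage $I'$ of $I[\xi^{-1}]\neq0$ is thus a non-zero $\mathfrak r$-stable ideal of $S(\mathfrak r)[\xi^{-1}]$. The element $L_{ab}$ acts as $-2\xi\,\partial/\partial\bar h$, so $I'$ contains a non-zero element not involving $\bar h$. For $u,v\in V''$ we have $[L_{au},L_{bv}]=-(u,v)L_{ab}$. On elements not involving $\bar h$, the space $L_{aV''}\oplus L_{bV''}$ therefore acts by $\xi$ times the partial derivatives in the variables $\bL_{au},\bL_{bu}$. Hence $I'$ contains a non-zero Laurent polynomial in $\xi$. The action of $h$ separates its monomials, so $1\in I'$.

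We conclude that $I$ contains a power of $\xi$. The $SO(m,\mC)$-conjugates of $L_{ab}$ span the simple Lie algebra $\fso(m)$, and $\bL_{\theta\theta}^2=0$ for odd $\theta$. So $\fg$ has a basis whose elements are nilpotent in $B/I$, and $B/I$ is finite-dimensional.
\end{proof}

\subsection{Finite-dimensional modules}

\begin{lemma}\label{lem finite}
Non-zero finite-dimensional $A$-modules exist if and only if $r\in\mN$. Each of them is a direct sum of copies of $F=F_r(V)$, up to parity.
\end{lemma}

\begin{proof}
Let $c,c'$ be any hyperbolic pair. If $r\in\mN$, the class of $c^r$ in $\cP(V)/R^2\cP(V)$ generates such a module, by \eqref{eq weyl}.

Conversely, let $N\neq0$ be finite-dimensional. Then $H_c\in\fso(m)$ is diagonalisable on $N$, with real eigenvalues which are symmetric about zero. By Lemma~\ref{lem extremal}, the largest eigenvalue is $r$ and its eigenvectors are $V$-extremal. So $(r,0,\dots,0)$ is a dominant integral weight of $\fso(m)$, which forces $r\in\mN$.

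This applies to every non-zero subquotient of $N$, so each of them has the eigenvalue $r$. A homogeneous $r$-eigenvector generates a submodule in which $r$ has multiplicity one. That submodule is therefore simple. The quotient of $N$ by the sum of these submodules has no eigenvalue $r$, so it is zero.
\end{proof}

\subsection{The annihilator of $\pi_C$}

\begin{lemma}\label{lem contains}
We have $J\subset\Ann\pi_C$.
\end{lemma}

\begin{proof}
The kernels of $\pi_C\circ\sQ$ and $\pi_C\circ\sP$ are $\fg$-submodules of $S^2V$ and $\Lambda^4V$. For $u,v\in V'$, the operator $L_{\varepsilon'u}$ sends $\varepsilon$ to $-u$ and $v$ to $(u,v)\varepsilon'$.

We have $\pi_C(\sQ(\varepsilon,\varepsilon))=R^2=0$. Furthermore
\[
\sum\nolimits_{V'}\cB(e_i)e^i=2(\mE-r)(\mE+D-2)-2\mE-R^2\Delta=2(\mE-r+1)(\mE-2r)-R^2\Delta,
\]
so $\pi_C(\sQ(\varepsilon',\varepsilon))=0$ by \eqref{eq Qcc}. The elements $\varepsilon^2$ and $\varepsilon\varepsilon'$ generate $S^2V$ under the $L_{\varepsilon'u}$. Hence $\pi_C\circ\sQ=0$.

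The kernel of $\pi_C\circ\sP$ contains $\Lambda^4V'$, as in \eqref{eq weyl}. It contains $\varepsilon\wedge\Lambda^3V'$, because the cyclic sums of $wL_{uv}$ and of $[L_{uv},w]$ both vanish. Choose a homogeneous basis of $V'$ whose even part is orthogonal. As $m-2\geq3$, for any two basis vectors $u,v$ there is an even basis vector $w$ orthogonal to both. Then
\[
L_{\varepsilon'w}(\varepsilon\wedge w\wedge u\wedge v)=(w,w)\,\varepsilon\wedge\varepsilon'\wedge u\wedge v .
\]
So the kernel contains $\varepsilon\wedge\varepsilon'\wedge\Lambda^2V'$. Applying $L_{\varepsilon'V'}$ once more gives $\varepsilon'\wedge\Lambda^3V'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm ideal}]
Multiplication by $x_1$ on $\Gamma$ satisfies no polynomial equation. So $\Ann\pi_C$ has infinite codimension, and so does $J$ by Lemma~\ref{lem contains}. If $I\supsetneq J$ is an ideal, then $\gr I\supsetneq\gr J\supset I_0$. Hence $I$ has finite codimension, by Proposition~\ref{prop graded}. This proves (2). Applying Lemma~\ref{lem finite} to $U(\fg)/I$ gives (1).

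For (3) we recall the construction of \cite{CSS}, as summarised in \cite[Section 6.3]{BF}. For $D\notin\{1,2\}$, the simple module of highest weight $2\epsilon_1+2\epsilon_2$ is a direct summand of $S^2\fg$. Let $N$ be its complement and $\kappa$ a non-degenerate invariant form on $\fg$. The ideal $J_\mu$ is generated by the elements $\mathrm{sym}(X)-\mu\kappa(X)$ with $X\in N$. It has infinite codimension for exactly one value $\mu=\mu^c$, and $J_{\mu^c}$ is the Joseph-like ideal.

The weight $2\epsilon_1+2\epsilon_2$ does not occur in $\Lambda^4V\oplus S^2V$, so $N\supset I_0\cap S^2\fg$. Equality holds by Proposition~\ref{prop graded}, since $J_{\mu^c}$ has infinite codimension. The form $\kappa$ vanishes on the symbol of $\sP$. On the symbol of $\sQ(u,v)$ it is a non-zero multiple of $(D-1)(u,v)$. Therefore $J=J_\mu$ for some $\mu$, and $\mu=\mu^c$ by (2).
\end{proof}

\section{Classification of the minimal modules}\label{sec class}

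A \emph{minimal module} is a simple $\fg$-module which is locally $\fk$-finite and has annihilator $J$. By Theorem~\ref{thm ideal}, this is the same as an infinite-dimensional simple $A$-module which is locally $\fk$-finite.

Since $\osp(p,q|2n)\cong\osp(q,p|2n)$, we assume from now on that $q\geq3$. We do not assume $p\leq q$. Set $\Lambda_2=\mC$, $\Lambda_3=\frac12\mN$ and $\Lambda_j=\mN$ for $j\geq4$. Define
\[
k(l)=l+\tfrac{q-D_+}2,\qquad \Sigma=\{l\in\Lambda_q\mid k(l)\in\Lambda_p\}.
\]
The set $\Sigma$ is a disjoint union of at most two progressions $l_0+\mN$. For $l\in\mN$, the module $F_l(V_-)$ is the space $\cH_l(\mR^q)$ of spherical harmonics.

\begin{theorem}\label{thm class}
For each of these progressions there is a minimal module $M_{l_0}$ whose restriction to $\fk_+\oplus\fk_-$ is
\[
M_{l_0}\cong\bigoplus_{l\in l_0+\mN}F_{k(l)}(V_+)\otimes F_l(V_-),
\]
with finite-dimensional summands. For $p\geq3$ these are all minimal modules, up to isomorphism and parity. For $p=2$ one has to add, for each $l_0$, the twist $M'_{l_0}$ of $M_{l_0}$ by the reflection exchanging $a$ and $a'$. No two modules in this list are isomorphic, even up to parity.
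\end{theorem}

Counting the progressions gives the table in the introduction. The theorem will follow from Propositions~\ref{prop exist} and~\ref{prop unique}.

\subsection{Multiplicity spaces}

Let $N$ be a locally $\fk$-finite $A$-module, and let $N(l)$ be the space of its $V_-$-extremal vectors of weight $l$. By Lemma~\ref{lem extremal}(1), the highest weight vector of every simple $\fk_-$-submodule is extremal. Hence
\[
N\cong\bigoplus_{l\in\Lambda_q}N(l)\otimes F_l(V_-),
\]
and $N\mapsto N(l)$ is an exact functor to $\fk_+$-modules.

\begin{lemma}\label{lem hecke}\
\begin{enumerate}
\item For homogeneous $w\in N(l)$ we have $(Aw)(l)=U(\fk_+)w$.
\item If $N$ is simple, then $N(l)$ is zero or a finite-dimensional simple $\fk_+$-module.
\item If $N$ and $N'$ are simple and $N(l)\cong N'(l)\neq0$ for some $l$, then $N\cong N'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $q\geq3$, the $\fk_-$-invariants in $S(V_-\otimes\mC^2)$ are generated by the three scalar products. Modulo $(\rho)$ these lie in $S(V_+\otimes\mC^2)$. So $S(V_+\otimes\mC^2)$ maps onto $(T/(\rho))^{\fk_-}$. Taking $SL(2)$-invariants, we see from Lemma~\ref{lem invariants} that $S(\fk_+)$ maps onto $B^{\fk_-}$. By complete reducibility and induction on the degree, $U(\fk_+)$ maps onto $A^{\fk_-}$.

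Let $w\neq0$ and $E=U(\fk_-)w$. Then $U(\fk_-)$ maps onto $\End(E)$, so the restriction map $A\to\Hom(E,Aw)$ is surjective. It remains surjective on $\fk_-$-invariants. Thus $(Aw)(l)=A^{\fk_-}w$, which proves (1). Part (2) follows from (1) and local finiteness.

For (3), let $\varphi\colon N(l)\to N'(l)$ be an isomorphism and $w\neq0$. By (1), the $l$-th multiplicity space of $A(w,\varphi w)\subset N\oplus N'$ is the graph of $\varphi$. So this submodule is proper, and it projects onto both summands. It is therefore the graph of an isomorphism.
\end{proof}

We say that a vector has \emph{type $(k,l)$} if it is $V_+$-extremal of weight $k$ and $V_-$-extremal of weight $l$.

\begin{lemma}\label{lem raise}
Let $w\neq0$ be a vector of type $(k,l)$ in an $A$-module, with $k,l\geq0$ and $k+l\neq r$. Then $L_{ab}w$ is non-zero and has type $(k+1,l+1)$.
\end{lemma}

\begin{proof}
The type is clear from the commutation relations. Suppose that $L_{ab}w=0$. Lemma~\ref{lem extremal}(1) with $c=b$ gives $L_{av}w=0$ for $v\in V_-^b$, so $L_{aV''}w=0$. Consequently
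\[
0=\sQ(a,b')w=L_{ab'}(H_a+H_b)w+\tfrac12\sum\nolimits_{V''}[L_{ae_i},L_{e^ib'}]w=(k+l-r)L_{ab'}w .
\]
Thus $L_{aV^a}w=0$. Lemma~\ref{lem extremal} with $c=a$ now gives $H_bw=0$ and $k=r$. This contradicts $k+l\neq r$.
\end{proof}

\subsection{Existence}

\begin{proposition}\label{prop exist}
The modules $M_{l_0}$ of Theorem~\ref{thm class} exist.
\end{proposition}

\begin{proof}
Put $l=l_0$, $k=k(l_0)$ and $\tau=l+\frac q2-1=k+\frac{D_+}2-1$. Then $k\geq0$, $\tau>0$ and $k+l-2\tau=r$. Let $t=\sum_{V_-}e_ie^i$, and consider the formal expression
\[
v=a^kb^lt^{-\tau},\qquad \cF=\cP(V)[a^{-1},b^{-1},t^{-1}]\,v .
\]
Differential operators act on $\cF$ by the Leibniz rule. The vector $v$ has type $(k,l)$ and $\mE v=rv$. Also $\Delta v=0$, since $\Delta a^k=0$ and $\Delta(b^lt^s)=2s(2s+2l+q-2)b^lt^{s-1}$. Define a $\fg$-submodule by
\[
\cF'=\begin{cases}R^2\cF+\cP(V)[a^{-1},b^{-1}]\,a^kb^l&\text{if }\tau\in\mZ,\\ R^2\cF&\text{otherwise.}\end{cases}
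\]
By \eqref{eq weyl}, the class $[v]\in\cF/\cF'$ generates an $A$-module $N$.

This class is non-zero. To see this, divide by $a^kb^l$ and restrict to the curve on which $a=b=1$, $a'=-b'=\eta$ and all elements of $V''$ vanish. There $R^2=0$ and $t=-2\eta$. As $\eta\to0$, every element of $\cF'$ stays bounded, while $v$ does not.

Next we show that $[v]$ is $\fk$-finite. It is $\fso(p)$-finite if $p=2$ or $k\in\mN$, and $\fso(q)$-finite if $l\in\mN$. What remains are factors $\fso(3)$ with a weight $j\in\frac12+\mN$. Write $\mC^3=\langle c,c',u\rangle$ with $(u,u)=1$, and put $s=2cc'+u^2$. The function $L_{c'u}^{2j+1}c^j$ is a highest weight vector of weight $-j-1$ and degree $j$. In the variables $c,s,u$ the raising operator is $c\,\partial/\partial u$. Hence
\[
L_{c'u}^{2j+1}c^j\in\mC\,c^{-j-1}s^{j+1/2}.
\]
If $q=3$ and $j=l$, then $s^{j+1/2}=t^\tau$ with $\tau\in\mZ$. If $p=3$ and $j=k$, then $\tau\in\mZ$ and
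\[
s^{j+1/2}=(R^2-t-\theta^2)^{\tau+n}.
\]
This is divisible by $t^\tau$ modulo $R^2$, because $(\theta^2)^{n+1}=0$. In both cases $L_{c'u}^{2j+1}v\in\cF'$, so $[v]$ is $\fso(3)$-finite.

Thus $N$ is locally $\fk$-finite. By Lemma~\ref{lem hecke}(1), the $k$-eigenspace of $H_a$ in $N(l)$ is $\mC[v]$. So $N$ has a unique maximal submodule; let $M_{l_0}$ be the quotient. By Lemma~\ref{lem raise}, the image of $L_{ab}^j[v]$ in $M_{l_0}$ is a non-zero vector of type $(k+j,l+j)$ for every $j\in\mN$. Hence $M_{l_0}$ is infinite-dimensional, and $M_{l_0}(l+j)\cong F_{k+j}(V_+)$ by Lemma~\ref{lem hecke}(2).

It remains to exclude other multiplicity spaces. The eigenvalues of $H_b$ lie in $l_0+\mZ$. Suppose that $M_{l_0}(l')\neq0$ for some $0\leq l'<l_0$ in this class. Since $l'\notin\Sigma$, we have $k(l')<0$. Thus $D_+>q$ and $p\geq4$. By Lemma~\ref{lem extremal}(1), the space $M_{l_0}(l')$ contains a $V_+$-extremal vector of some weight $k'\geq0$. Equations \eqref{eq casimirs} and \eqref{eq casimir value} give $k'+\frac{D_+}2-1=\pm(l'+\frac q2-1)$. The left-hand side is positive, so $k'=k(l')<0$, a contradiction.
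\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{prop unique}
Up to parity, every minimal module $N$ is isomorphic to exactly one module in the list of Theorem~\ref{thm class}.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem hecke}(2), there are arbitrarily large $l$ with $N(l)\neq0$. For such an $l$, let $w\in N(l)$ be a homogeneous eigenvector of $H_a$ whose eigenvalue $k$ has maximal real part. Then $L_{aV_+^a}w=0$.

We claim that $k\neq-1$ if $l$ exceeds a bound independent of $N$. For $p\geq3$ we even have $k\geq0$. For $p=2$, equations \eqref{eq casimirs} and \eqref{eq casimir value} with $k=-1$ express $(l+\frac q2-1)^2$ through an eigenvalue of the Casimir element of $\fsp(2n)$. That element is algebraic in $A$, so only finitely many $l$ are possible.

By Lemma~\ref{lem extremal}(1), the vector $w$ is therefore $V_+$-extremal. So, up to parity,
\[
N(l)\cong F_k(V_+),\qquad k\in\Lambda_p,\qquad k+\tfrac{D_+}2-1=\pm\big(l+\tfrac q2-1\big).
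\]
If $p\geq3$, then $k\geq0$ forces the plus sign for large $l$. Hence $k=k(l)$ and $l\in\Sigma$. Lemma~\ref{lem hecke}(3) gives $N\cong M_{l_0}$ up to parity.

If $p=2$, there are at most two possibilities for $N(l)$. The space $L_{a'V_+^a}$ is now purely odd of dimension $2n$, so the eigenvalues of $H_a$ on $M_{l_0}(l)$ are at least $k(l)-2n$. For large $l$ they are positive, and those on $M'_{l_0}(l)$ are negative. These two modules thus realise both possibilities, and Lemma~\ref{lem hecke}(3) applies again. The same signs distinguish $M_{l_0}$ from $M'_{l_0}$, and the eigenvalues of $H_b$ distinguish different $l_0$.
\end{proof}

\section{Integration to superunitary representations}\label{sec unitary}

We recall the definitions of \cite{dGM}, for even forms. A sesquilinear form is \emph{superhermitian} if $\overline{\langle u,v\rangle}=(-1)^{|u||v|}\langle v,u\rangle$. A \emph{Hilbert superspace} is a graded space $\sH$ with such a form which admits a \emph{fundamental symmetry}. This is an even isometry $\mathsf J$ with $\mathsf J^2u=(-1)^{|u|}u$ such that $\langle u,\mathsf Jv\rangle$ is a complete positive definite scalar product.

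A \emph{superunitary representation} of a Lie supergroup $(G_0,\fg_\mR)$ on $\sH$ consists of two pieces. The first is a continuous representation $\pi$ of $G_0$ by bounded even operators which preserve the form. The second is a $G_0$-equivariant representation of $\fg_\mR$ on the smooth vectors $\sH^\infty$ which extends $\mathrm d\pi$ and leaves the form invariant:
\[
\langle Xu,v\rangle+(-1)^{|X||u|}\langle u,Xv\rangle=0\qquad(X\in\fg_\mR).
\]

Let $\widetilde G$ be the connected supergroup with Lie superalgebra $\fg_\mR$ whose even part has maximal compact subgroup $Spin(p)\times Spin(q)\times U(n)$. By Theorem~\ref{thm class}, every minimal module is a Harish-Chandra supermodule for $\widetilde G$, that is, a finitely generated $(\fg,K)$-module with finite $K$-multiplicities.

\begin{theorem}\label{thm unitary}
Every minimal module is the module of $K$-finite vectors of an irreducible superunitary representation of $\widetilde G$.

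If $p+q$ is even, let $l_0=\max(0,\frac{D_+-q}2)$. Then the same holds for the supergroup $OSp(p,q|2n)$, with the module $M_{l_0}$ if $p\geq3$ and with $M_{l_0}\oplus M'_{l_0}$ if $p=2$.
\end{theorem}

\subsection{The invariant form}

\begin{lemma}\label{lem form}
Every minimal module $M$ has a non-degenerate invariant even superhermitian form. It is unique up to a real factor.
\end{lemma}

\begin{proof}
Invariant even sesquilinear forms correspond to even $\fg$-maps from $M$ to the module $M^h$ of $\fk$-finite antilinear functionals. The latter is simple, since $M$ is simple with finite multiplicities. The span of the generators of $J$ is stable under complex conjugation and under the anti-automorphism extending $X\mapsto-X$. So $M^h$ is minimal.

The graded $Spin(p)\times Spin(q)$-modules $M$ and $M^h$ are isomorphic, because this group is compact. By Section~\ref{sec class}, this structure determines a minimal module. It also determines the parity, since an extreme eigenvalue of $H_a$ on $M(l)$ has multiplicity one. Hence $M^h\cong M$, and by Schur's lemma the invariant even forms constitute a complex line. Sending a form to $(u,v)\mapsto(-1)^{|u||v|}\overline{\langle v,u\rangle}$ is an antilinear involution of this line. Its fixed points form a real line.
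\end{proof}

\subsection{A self-dual Hilbert globalisation}

Let $G_0$ have finitely many components, with identity component semisimple and of finite centre. Let $K$ be a maximal compact subgroup. We use three standard facts on Harish-Chandra modules for $G_0$; see \cite[Chapters 3, 4 and 11]{Wa} and \cite{BK}.
\begin{itemize}
\item[(a)] Each is the module of $K$-finite vectors of a continuous representation on a Hilbert space on which $K$ acts unitarily (Casselman).
\item[(b)] In such a globalisation the $K$-finite vectors are analytic (Harish-Chandra).
\item[(c)] Every morphism of Harish-Chandra modules extends to a continuous $G_0$-map between the smooth vectors of any two Hilbert globalisations (Casselman--Wallach).
\end{itemize}
The disconnected case follows from the connected one, by inducing in (a) and by density in (c).

\begin{proposition}\label{prop krein}
Let $M$ be a Harish-Chandra supermodule for a Lie supergroup with even part $G_0$. Suppose that $M$ has a non-degenerate even superhermitian form which is invariant under $\fg_\mR$ and $K$. Then $M$, with this form, is the module of $K$-finite vectors of a superunitary representation.
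\end{proposition}

\begin{proof}
Put $[u,v]=\langle u,v\rangle$ on $M_{\bar0}$ and $[u,v]=-\imath\langle u,v\rangle$ on $M_{\bar1}$. This is a non-degenerate Hermitian form, invariant under $(\fg_{\mR,\bar0},K)$. As $U(\fg)$ is finite over $U(\fg_{\bar0})$, both $M_{\bar0}$ and $M_{\bar1}$ are Harish-Chandra modules for $G_0$. Let $(\pi_0,\sH_0)$ be the orthogonal sum of globalisations of these two modules as in (a).

We diagonalise the form on each $K$-isotypic component of $M_{\bar0}$ and $M_{\bar1}$. This gives a homogeneous basis $(v_j)$ of $M$, orthonormal in $\sH_0$, with
\[
[v_i,v_j]=\sigma_j\beta_j\delta_{ij},\qquad \sigma_j=\pm1,\quad\beta_j>0 .
\]
For $0\leq s\leq1$, let $\sH_s$ be the Hilbert space of formal sums $\sum c_jv_j$ with $\sum\beta_j^{2s}|c_j|^2<\infty$. The form extends to a perfect pairing of $\sH_s$ with $\sH_{1-s}$. In particular $\sH=\sH_{1/2}$ is a Hilbert superspace, with fundamental symmetry $v_j\mapsto(-\imath)^{|v_j|}\sigma_jv_j$.

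Let $\pi_1$ be the continuous representation on $\sH_1$ dual to $\pi_0$, so that $[\pi_1(g)u,v]=[u,\pi_0(g^{-1})v]$. For $u,v\in M$, the functions $[\pi_0(g)u,v]$ and $[\pi_1(g)u,v]$ are analytic in $g$, by (b). By invariance of the form they have the same derivatives of all orders at each point of $K$. Since $K$ meets every component of $G_0$, they coincide. Thus $\pi_0(g)$ and $\pi_1(g)$ agree on $M$. They then agree on $\sH_0\cap\sH_1$, because the partial sums of an element of this space converge in both norms.

We obtain a single action $\pi$ of $G_0$ on $\sH_0+\sH_1$. By the Stein--Weiss interpolation theorem for weighted $\ell^2$-spaces \cite[Theorem 5.4.1]{BL}, it preserves $\sH$ and
\[
\|\pi(g)\|_{\sH}^2\leq\|\pi_0(g)\|\,\|\pi_1(g)\| .
\]
The right-hand side is locally bounded. The orbit maps of vectors in $M$ are continuous in $\sH$, since $\|u\|_\sH^2\leq\|u\|_{\sH_0}\|u\|_{\sH_1}$. So $\pi$ is a continuous representation on $\sH$. It preserves the form, since $[\pi_1(g)u,\pi_0(g)v]=[u,v]$ for $u,v\in M$.

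The subspace $M$ is dense and has finite-dimensional isotypic components, so it is the space of $K$-finite vectors of $\sH$. The derived action on $M$ is the given one, because the matrix coefficients $[\pi(g)u,v]$ are those of $\pi_0$.

Finally, the action map $\fg\otimes M\to M$ is a morphism of Harish-Chandra modules for $G_0$. As in \cite{Al}, it extends by (c) to a continuous $G_0$-map $\fg\otimes\sH^\infty\to\sH^\infty$. The bracket relations, the agreement with $\mathrm d\pi$ and the invariance of the form hold on the dense subspace $M$. Hence they hold on $\sH^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm unitary}]
The first statement follows from Lemma~\ref{lem form} and Proposition~\ref{prop krein}. The representation is irreducible, because a closed invariant subspace is the closure of its $K$-finite vectors.

In the second statement $l_0$ and $k(l_0)$ are integers, so the action of $\fk$ integrates to $SO(p)\times SO(q)\times U(n)$. Choose a reflection in $O(q)$ fixing $b$ and $b'$. If $p\geq3$, choose also a reflection in $O(p)$ fixing $a$ and $a'$. In the proof of Proposition~\ref{prop exist}, these reflections act on $\cF/\cF'$ and fix $[v]$. So they preserve $N$ and its unique maximal submodule, and they act on $M_{l_0}$.

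The image of $[v]$ spans a joint eigenspace of the symmetric operators $H_a$, $H_b$ and $\Omega_{V_-}$, so it is not isotropic. By Lemma~\ref{lem form}, the reflections therefore preserve the form. For $p\geq3$ we can now apply Proposition~\ref{prop krein} with $K=O(p)\times O(q)\times U(n)$. For $p=2$ we first induce from $SO(2)$ to $O(2)$. This gives the simple $(\fg,K)$-module $M_{l_0}\oplus M'_{l_0}$, with the orthogonal sum of the two forms.
\end{proof}

\begin{remark}
For $n\geq1$, a minimal module contains non-trivial finite-dimensional representations of $Sp(2n,\mR)$. So $G_0$ cannot act unitarily, and these representations are not \emph{strong} in the sense of \cite{dGM}. In particular there is no conflict with the non-existence of unitary representations proved in \cite[Theorem 6.2.1]{NS}.
\end{remark}

\section{The Schr\"odinger model}\label{sec W}

Setting $y=|z|\omega$ identifies $\Gamma$ with
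\[
C^\infty\big((\mR^{p-1}\setminus\{0\})\times S^{q-2}\big)\otimes\Lambda(\mC^{2n}).
\]
We call $f\in\Gamma$ \emph{tempered} if for every $X\in U(\fg)$ there is a $j$ such that the coefficients of $\pi_C(X)f$ are $O(|x|^j+|x|^{-j})$. Let $\cT\subset\Gamma$ be the $\fg$-submodule of tempered $\fk$-finite vectors.

We take $b,b'\in V'_-$ and set
\[
\Phi=\widetilde K_{(D_+-3)/2}(|z|),\qquad \overline\cP_k=\cP_k(V_+)/R_+^2\cP_{k-2}(V_+),
\]
where $R_+^2=\sum_{V_+}e_ie^i$. For a polynomial $\phi$, we write $\phi(\partial)$ for its image under $u\mapsto\partial_u$.

\begin{theorem}\label{thm W}
Let $p,q\geq3$. If $p+q$ is odd, then $\cT=0$. If $p+q$ is even, the following holds with $l_0=\max(0,\frac{D_+-q}2)$.
\begin{enumerate}
\item We have $W=\cT$.
\item For $l\in l_0+\mN$ we have $W(l)=\{b^l\phi(\partial)\Phi\mid\phi\in\cP(V'_+),\ \deg\phi\leq k(l)\}$, and
\[
W\cong\bigoplus_{l\in l_0+\mN}\overline\cP_{k(l)}\otimes\cH_l(\mR^q)
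\]
as a module over $\fk_+\oplus\fk_-$.
\item We have $W\cong M_{l_0}$, unless $p$ and $q$ are even and $D\leq4$. In that case there is a non-split exact sequence $0\to M_0\to W\to F\to0$.
\item The module $W$ integrates to a smooth Fr\'echet representation of $OSp(p,q|2n)$ of moderate growth. It comes from a superunitary representation if and only if it is simple.
\end{enumerate}
\end{theorem}

\begin{remark}
The pairing $(\phi,\psi)\mapsto\phi(\partial)\psi$ identifies the dual of $\overline\cP_k$ with the space $\cH_k(V_+)$ of harmonic polynomials. The two modules are isomorphic unless $D_+\in-2\mN$ and $2-\frac{D_+}2\leq k\leq2-D_+$ \cite[Section 2]{CSS}. In that range, the space of harmonics in \cite[Theorem 5.3(3)]{BF} should be read as its dual.
\end{remark}

\subsection{Reduction to the Helmholtz equation}

In this subsection $p=2$ is allowed. Let $\mE_\pm$ and $\Delta_\pm$ be the Euler and Laplace operators of $V'_\pm$. Let $\cE$ be the space of smooth solutions of $\Delta_+f=f$ on $\mR^{p-1|2n}\setminus\{0\}$.

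\begin{lemma}\label{lem helmholtz}
The $\fk_-$-finite $V_-$-extremal vectors in $\Gamma$ are exactly the functions $b^lf$ with $l\in\mN$ and $f\in\cE$. Such a vector has weight $l$.
\end{lemma}

\begin{proof}
Consider such a vector of weight $l\geq0$. As a function on $S^{q-2}$ it is a highest weight vector for $\fso(q-1)$. So $l\in\mN$, and the vector has the form $b^lf(z)$. For $u\in V'_-$ we have
\begin{equation}\label{eq Bminus}
\cB(u)+u=2(\mE_++\mE_--r)\partial_u-u\Delta_--u(\Delta_+-1).
\end{equation}
If $(u,b)=0$, this operator maps $b^lf$ to $-ub^l(\Delta_+-1)f$. So $b^lf$ is $V_-$-extremal if and only if $f\in\cE$.

It remains to prove $\fk_-$-finiteness. Let $\cE_j=\ker(\Delta_+-1)^{j+1}$. From $[\Delta_+,\mE_+]=2\Delta_+$ we get $\mE_+\cE_j\subset\cE_{j+1}$. By \eqref{eq Bminus}, the space
\[
\sum_{i+j\leq l}\cP_i(V'_-)\,\cE_j
\]
is therefore $\fk_-$-stable. The eigenvalues of $H_b$ on it are at least $-l$. A highest weight module with this property is finite-dimensional.
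\end{proof}

\begin{lemma}\label{lem fundamental}
For each $l\in\mN$, the map $\phi\mapsto\phi(\partial)\Phi$ induces a bijection from $\cP(V'_+)/(z^2-1)$ onto the set of $f\in\cE$ for which $b^lf$ is tempered.
\end{lemma}

\begin{proof}
Let $\delta=\delta(x)(\theta^2)^n$. Every distribution supported at the origin is uniquely of the form $\phi(\partial)\delta$. The function
\[
h_t=t^{-(D_+-1)/2}e^{-z^2/4t}=\big(t^{-(p-1)/2}e^{-|x|^2/4t}\big)\big(t^ne^{-\theta^2/4t}\big)
\]
solves $\partial_th_t=\Delta_+h_t$, and it tends to a non-zero multiple of $\delta$ as $t\to0$. The standard integral for the $K$-Bessel function gives $\Phi=\frac12\int_0^\infty e^{-t}h_t\,\mathrm dt$, with convergence in $L^1$. Hence $(\Delta_+-1)\Phi=\gamma\delta$ with $\gamma\neq0$. In particular $\phi(\partial)\Phi\in\cE$. The function $b^l\phi(\partial)\Phi$ is tempered, since all derivatives of $\Phi$ decay exponentially at infinity and grow at most like a power of $|x|^{-1}$ at the origin.

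The operator $\Delta_+-1$ is injective on tempered distributions. Indeed, it is the sum of the invertible operator $\Delta_x-1$ and a commuting nilpotent one. Now let $f\in\cE$ with $b^lf$ tempered. Then $f$ extends to a tempered distribution $\tilde f$, and $(\Delta_+-1)\tilde f=\gamma\phi(\partial)\delta$ for some $\phi$. So $\tilde f=\phi(\partial)\Phi$.

Finally, suppose that $\phi(\partial)\Phi$ vanishes away from the origin. Then it equals $\psi(\partial)\delta$ for some $\psi$. Applying $\Delta_+-1$ gives $\gamma\phi=(z^2-1)\psi$.
\end{proof}

\subsection{The structure of $W$}

For $u\in V'_\pm$ we have the identity
\begin{equation}\label{eq div}
\sum\nolimits_{V'_\pm}\partial_{e_i}L_{e^iu}=(\mE_\pm+\sdim V'_\pm-1)\partial_u-u\Delta_\pm .
\end{equation}

\begin{proposition}\label{prop T}
Let $p,q\geq3$, $l\in\mN$ and $k=k(l)$. If $k\notin\mN$, then $\cT(l)=0$. Otherwise
\[
\cT(l)=\{b^l\phi(\partial)\Phi\mid\deg\phi\leq k\}\cong\overline\cP_k .
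\]
\end{proposition}

\begin{proof}
For $u\in V'_+$ and $f\in\cE$, equation \eqref{eq div} gives
\[
\tfrac12(\cB(u)-u)\,b^lf=b^l\big((\mE_++l-r)\partial_u-u\big)f=b^l\Big(\sum\nolimits_{V'_+}\partial_{e_i}L_{e^iu}+k\partial_u\Big)f .
\]
Since $\Phi$ is $\osp(V'_+)$-invariant, we have $L_{uv}\phi(\partial)\Phi=(L_{uv}\phi)(\partial)\Phi$. Under the bijection of Lemma~\ref{lem fundamental}, the algebra $\osp(V'_+)$ therefore acts in the natural way, while
\begin{equation}\label{eq sphere}
L_{\varepsilon_+u}\colon\ \phi\mapsto\imath\big(\partial_u+u(k-\mE_+)\big)\phi\pmod{z^2-1}.
\end{equation}

Filter $\cP(V'_+)/(z^2-1)$ by degree. The associated graded space is $\cP(V'_+)/(z^2)$, and in degree $j$ the operator \eqref{eq sphere} induces multiplication by $\imath(k-j)u$. Multiplication by $x_1$ is injective on this space, because $z^2$ is monic in $x_2$. So an element of degree $j$ can be $\fso(p)$-finite only if $k-j\in\mN$.

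If $k\in\mN$, the substitution $\varepsilon_+=\imath$ maps $\overline\cP_k$ bijectively onto the elements of degree at most $k$. It carries the natural action of $L_{\varepsilon_+u}$ to \eqref{eq sphere}. This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm W}]
If $p+q$ is odd, then $k(l)\notin\mZ$ for all $l\in\mN$, so $\cT=0$. Let $p+q$ be even. Proposition~\ref{prop T} proves (2) with $\cT$ in place of $W$. We first prove (3) for $\cT$ as well.

By Theorem~\ref{thm class} and Lemma~\ref{lem finite}, every simple subquotient of $\cT$ is $M_{l_0}$ or $F$, up to parity. Each of them contributes to one of the finite-dimensional spaces $\cT(l_0)$ and $\cT(r)$, so $\cT$ has finite length. The eigenvalue $k(l_0)$ of $H_a$ on $\cT(l_0)$ has multiplicity one, with an even eigenvector. So there is at most one infinite-dimensional composition factor, and it is $M_{l_0}$. There are no finite-dimensional submodules, since $L_{\varepsilon x_1}$ is nilpotent on them but injective on $\Gamma$. Hence the socle of $\cT$ is $M_{l_0}$, and the quotient is a direct sum of $j$ copies of $F$, up to parity. If $r\notin\mN$, that is if $D>4$, then $j=0$.

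Let $r\in\mN$. Then $l_0=0$ and $k:=k(r)=2-D_+\geq1$. Since $F(r)$ is the trivial $\fk_+$-module, we have an exact sequence
\[
0\to F_k(V_+)\to\overline\cP_k\to\mC^j\to0 .
\]
So $j$ is the dimension of the space of coinvariants of $\overline\cP_k$, or of invariants in $\cH_k(V_+)$. An invariant polynomial is determined by its restriction to $\theta=0$. Indeed, invariance under the $L_{x_1\theta}$ shows that its part of lowest degree in the odd variables is killed by all $\partial_\theta$. The invariants are therefore the polynomials in $R_+^2$. The Laplacian of $V_+$ maps $R_+^{2i}$ to $2i(2i+D_+-2)R_+^{2i-2}$, which is zero for $2i=k$. Thus $j=1$ if $p$ is even and $j=0$ if $p$ is odd. This proves (3) for $\cT$.

Next we prove (1). If $D_+\leq q$, the generator of $W$ is $\Phi\in\cT(0)$. By \eqref{eq sphere} it generates $\cT(0)$ under $\fk_+$. So $W$ contains both $\cT(0)$ and the socle of $\cT$. If $r\in\mN$, then $F(0)\neq0$, because a $V$-extremal vector of $F$ for the pair $a,a'$ is $\fk_-$-invariant. Hence $W=\cT$.

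If $D_+>q$, then $D>6$ and $\cT$ is simple. It suffices to show that the generator $\Psi=\widetilde K_{(q-3)/2}(|y|)$ lies in $\cT$. It is tempered, and $\Delta_-\Psi=-\Psi$ because the form is negative definite in the $y$-variables. Thus $\Psi$ is killed by $\cB(u)-u$ for $u\in V'_+$, and so by $\fk_+$. For $u\in V'_-$, equation \eqref{eq div} shows as before that $\frac12(\cB(u)+u)$ acts on the functions $\phi(\partial)\Psi$, $\phi\in\cP(V'_-)$, through
\[
\phi\mapsto\big(-\partial_u+u(l_0-\mE_-)\big)\phi .
\]
This preserves the polynomials of degree at most $l_0$. So $\Psi$ is $\fk_-$-finite, and (1), (2) and (3) are proved.

By (2), the action of $\fk$ integrates to $SO(p)\times SO(q)\times U(n)$. The reflections $x_1\mapsto-x_1$ and $y_1\mapsto-y_1$ preserve $\cT$ and extend this action to $O(p)\times O(q)\times U(n)$. So $W$ is a Harish-Chandra supermodule for $OSp(p,q|2n)$. By \cite[Theorem A]{Al}, every such module has a unique smooth Fr\'echet globalisation of moderate growth.

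If $W$ is simple, each of the two reflections acts as in the proof of Theorem~\ref{thm unitary} up to a sign, by Schur's lemma. So they preserve the form of Lemma~\ref{lem form}, and Proposition~\ref{prop krein} applies. If $W$ is not simple, it has no non-degenerate invariant form. Otherwise the orthogonal complement of the socle would be a non-zero finite-dimensional submodule.
\end{proof}

\begin{remark}
For $p=2$ the Helmholtz equation is an ordinary differential equation, so $\cE$ is finite-dimensional. Then $\Phi\in\cT$, and $\cT$ has finite length as above. A simple submodule is $M_0$ or $M'_0$ up to parity, and the reflection $x_1\mapsto-x_1$ provides the other one. So both are realised on $C$, for every $q\geq3$.
\end{remark}

\section{Open questions}\label{sec open}

\subsection{A concrete Hilbert superspace}
The space in Proposition~\ref{prop krein} is built from an auxiliary globalisation. We do not claim that it is the space of square integrable superfunctions on $C$ proposed in \cite[Section 9.1]{BF}, and we do not settle the density question asked there. It would be interesting to describe a suitable norm directly on $C$.

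\subsection{Models for the remaining modules}
The minimal modules which contain spinor representations of a factor $\fso(3)$ do not occur in $\cT$. One may ask whether they can be realised on sections of a vector bundle over $C$.

\subsection{The case $p=q=2$}
Here $\fso(p,q)$ is not simple and there are two families of isotropic planes, so the proof of Proposition~\ref{prop graded} does not apply. This case lies outside the setting of \cite{CSS}, and we have not treated it.

\end{document}
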